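\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathfrak F}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{The M\"obius number of almost every symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the M\"obius number $\mu(S_n)$ of the subgroup lattice of the symmetric group for all $n\le x$ with at most $x^{1/2+o(1)}$ exceptions. In particular, a formula proposed by Stanley holds for almost all $n$, and fails for infinitely many. We also show that $\mu(S_n)/n!$ vanishes infinitely often and is unbounded.
\end{abstract}
\maketitle

\section{Introduction}

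We take up a problem from the exercises to Chapter~3 of Stanley's book \cite{St}. For a finite group $G$, let $\mu(G)$ be the value $\mu(1,G)$ of the M\"obius function of its subgroup lattice. The problem is to find $\mu(S_n)$. The formula proposed there amounts, for $n\ne 1,6$, to
\begin{equation}\label{eq:stanley}
\mu(S_n)=(-1)^{n-1}\,n!/2 .
\end{equation}
For a prime $p\geq7$, put $h(p)=\mu(PSL_2(p))/|PSL_2(p)|$. Hall \cite{Ha} showed that
\[
h(p)=-1+[p\equiv\pm1 \bmod 8]+2\,[p\equiv\pm1 \bmod 5],
\]
where a bracketed statement stands for $1$ if it is true and for $0$ otherwise.

\begin{thm}\label{thm:main}
There is a set $\mathcal E$ of positive integers, with at most $x^{1/2+o(1)}$ members up to $x$, such that every $n\notin\mathcal E$ satisfies
\begin{align*}
\mu(S_n)&=\begin{cases}-n!&\text{if $n-1$ is a prime congruent to $\pm3$ modulo $8$,}\\ (-1)^{n-1}n!/2&\text{otherwise,}\end{cases}\\
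\mu(A_n)&=\begin{cases}(1-h(n-1))\,n!/2&\text{if $n-1$ is prime,}\\ (-1)^{n}n!/2&\text{otherwise.}\end{cases}
\end{align*}
\end{thm}

So \eqref{eq:stanley} fails for $(\frac12+o(1))x/\log x$ of the integers $n\le x$, and holds for the rest. The set $\mathcal E$ is given in Definition~\ref{def:ord}. Our second result shows that the exponent $1/2$ is best possible, and that behavior on $\mathcal E$ is quite different.

\begin{thm}\label{thm:young}
For each $\ell\ge1$, there are infinitely many $n$ with
\[
\mu(S_n)=\bigl(1+(-1)^\ell\,\ell!\bigr)\,n!/2 .
\]
Moreover, there is a constant $C>0$ such that, for large $x$, at least $C\sqrt x$ integers $n\le x$ have $\mu(S_n)=0$.
\end{thm}

All groups in this paper are finite.

\subsection{History and context}
Hall introduced the M\"obius function of a group in \cite{Ha}. The number $\mu(G)$ is the reduced Euler characteristic of the poset of nontrivial proper subgroups of $G$. Kratzer and Th\'evenaz \cite{KT} computed it for all solvable groups. For nonsolvable groups, see Pahlings \cite{Pa} and Downs \cite{Do}.

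The closest earlier work is that of Shareshian \cite{Sh}, who determined $\mu(S_n)$ when $n$ is a prime, twice a prime, or a power of two. He showed that \eqref{eq:stanley} holds in the first and third cases. For $n=2p$ with $p$ an odd prime, it fails exactly when $n=22$, or when $p\equiv3\pmod4$ and $n-1$ is prime. Monks \cite{Mo} continued this work with the case $n=18$ in view. All of these degrees together have density zero. It is not known whether Shareshian's family of counterexamples is infinite.

\subsection{An outline of the proof}
The obstacle for general $n$ is the large number of imprimitive groups of degree $n$. We show that almost all of them cancel.

We weight a permutation group $H$ by $\mu(H)\beta(H)$, where $\beta(H)$ is the M\"obius number of the lattice of partitions fixed by $H$. The total weight in each degree is easy to find. On the other hand, the Dirichlet series of these weights splits along normal subgroups. Repeated splitting gives an Euler product with one factor for each simple group $L$. This factor involves only degrees that are products of indices of subgroups of $L$. By the Classification of Finite Simple Groups, few integers $n$ arise in this way from groups other than $A_n$ and $PSL_2(p)$.

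The product is analogous to the factorization of the probabilistic zeta function along a chief series, due to Gasch\"utz \cite{Ga}, Brown \cite{Br}, and Detomi and Lucchini \cite{DL}. Fixed points in partition lattices are studied by Arone, Dwyer and Lesh in \cite{ADL}.

\subsection{Further remarks}

\subsubsection{}
We do not obtain a closed formula for every $n$. Corollary~\ref{cor:all} gives an exact expression for $\mu(S_n)$ for all $n\ge7$. For $n\in\mathcal E$, however, it involves M\"obius numbers of other groups, and these are not known in general.

\subsubsection{}
As an example, we show that $\mu(S_{42})=0$. The tables of primitive groups in \cite[Appendix B]{DM} show that the nonabelian simple groups relevant to degree $42$ are $A_{42}$, $A_7$, and $PSL_2(p)$ for $p=7,13,41$. By Lemmas~\ref{lem:first}, \ref{lem:psl} and \ref{lem:pgl}, the last three contribute nothing to Corollary~\ref{cor:all}.

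The subgroups of index $42$ in $S_7$ that are not in $A_7$ are $S_5$, $A_5\times S_2$ and $PGL_2(5)$. The last two each lie in a unique maximal subgroup, and give $\beta=0$. The first gives the action on ordered pairs. This action contains odd permutations, has $\beta=2$, and has normalizer $S_7\times C_2$. As $\mu(S_7)=7!/2$, we get $\mu(S_{42})/42!=-\frac12+\frac12$.

\subsection{Organization of the paper}
Section~\ref{sec:pre} collects the known results that we use. In Section~\ref{sec:main} we establish the Euler product, and deduce Theorem~\ref{thm:main} from four lemmas. Three of these are proved in Section~\ref{sec:small}, and the fourth in Section~\ref{sec:count}. Theorem~\ref{thm:young} is proved in Section~\ref{sec:young}.

\section{Preliminaries}\label{sec:pre}

\subsection{M\"obius numbers}
We need three facts on the M\"obius number $\mu(\hat0,\hat1)$ of a finite lattice. It is the sum of $(-1)^k$ over all chains $\hat0=x_0<\dots<x_k=\hat1$. It vanishes unless $\hat0$ is a meet of coatoms. Finally, if the complements of some element form an antichain, then it is the sum of $\mu(\hat0,y)\mu(y,\hat1)$ over these complements $y$. The first two facts are due to Hall \cite{Ha}, and the third to Crapo \cite{Cr}.

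For a group $G$ and a homomorphism $\alpha:G\to\{\pm1\}$, we have
\begin{align}
\sum_{H\le G}\mu(H)&=[G=1],\label{eq:sum}\\
\sum_{H\le G}\mu(H)\,[\alpha|_H\ne1]&=-[\,|G|=2\text{ and }\alpha\neq1\,].\label{eq:sumodd}
\end{align}
The second equation follows by applying the first to $G$ and to $\ker\alpha$.

\subsection{Permutation groups}
Let $H$ be a permutation group, not necessarily transitive. We call $H$ \emph{odd} if it contains an odd permutation. The partitions whose blocks are permuted by $H$ form a lattice $\Pi(H)$ under refinement. Let $\beta(H)$ be its M\"obius number. For $\pi\in\Pi(H)$, write $H^\pi$ for the group induced on the blocks of $\pi$.

If $H$ is transitive, then $\Pi(H)$ is isomorphic to the lattice of overgroups of a point stabilizer $H_\omega$. We then call the groups $H^\pi$, with $\pi$ a coatom, the \emph{primitive quotients} of $H$. If $\beta(H)\ne0$, then $H_\omega$ is an intersection of maximal subgroups, and so $H$ is a subdirect product of its primitive quotients.

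A primitive group has at most two minimal normal subgroups. If it has two, then they are isomorphic and nonabelian, and each is the centralizer of the other. If it has one, then the centralizer of that subgroup is its center. See \cite[Theorem 4.3B]{DM}.

\subsection{Indices in simple groups}
For a simple group $L$, let $I(L)$ be the set of all products of one or more indices of proper subgroups of $L$. Every proper subgroup of a direct power $L^t$ has index in $I(L)$. We write $(a)_i=a(a-1)\cdots(a-i+1)$.

\begin{lem}[{\cite[Theorem 5.2A]{DM}}]\label{lem:alt}
Let $a\ge10$ and $j\le a/2$. Suppose that $K<A_a$ has index less than both $\binom aj$ and $\frac12\binom a{\lfloor a/2\rfloor}$. Then $K$ lies between the pointwise and setwise stabilizers of a set of some size $i$, with $1\le i<j$. Hence its index is $(a)_i/c$ for some divisor $c$ of $i!$.
\end{lem}

In a simple group of Lie type in characteristic $p$, or in a direct power of one, a subgroup is \emph{parabolic} if it contains the normalizer of a Sylow $p$-subgroup. The parabolic subgroups of $L^t$ are the products of parabolic subgroups of the factors. We write $\Phi_e$ for the $e$th cyclotomic polynomial.

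\begin{lem}\label{lem:lie}
Let $L$ be a simple group of Lie type, with field parameter $q$, characteristic $p$ and untwisted rank $r$.
\begin{enumerate}
\item We have $|L|\le q^{4r^2}$. With finitely many exceptions for $L$, each proper subgroup has index at least $q^r$.
\item Each maximal subgroup that contains a Sylow $p$-subgroup is parabolic.
\item If $p>3$, then the index of each parabolic subgroup is a product of numbers $\Phi_e(q)$, with $e\ge2$ and $e$ bounded in terms of $r$.
\end{enumerate}
\end{lem}

For (1) and (3), see \cite[Chapter 2]{GLS} and the minimal degrees in \cite[Table 4]{GMPS}. Part (2) is a lemma of Tits \cite[(1.6)]{Se}. We also use Dickson's list of the subgroups of $PSL_2(q)$, found in \cite[II.8.27]{Hu}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Two Dirichlet series}
Let $\K$ be a class of permutation groups that is closed under permutation isomorphism and contains the group of degree one. Define the formal Dirichlet series
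\[
Z_\K=\sum_{n\ge1}\frac{n^{-s}}{n!}\sum_{H\le S_n,\ H\in\K}\mu(H)\beta(H).
\]
Let $Z_\K^-$ be the same sum restricted to odd groups $H$. Let $Z_\K^\circ$ be the same sum restricted to odd degrees $n$. As $Z_\K^\circ$ has constant term $1$, we may set
\[
D_\K=Z_\K^-/Z_\K^\circ .
\]

\begin{lem}\label{lem:total}
If $\K$ is the class of all permutation groups, then $Z_\K=1$ and $D_\K=\frac12\sum_{n\ge2}(-1)^nn^{-s}$.
\end{lem}
\begin{proof}
Let $n\geq2$. Expand $\beta(H)$ as a sum over chains $\hat0=\pi_0<\dots<\pi_k=\hat1$ of partitions, and interchange the sums. For each chain, $H$ then runs over the subgroups of its stabilizer $W$ in $S_n$.

Two points that are singletons of $\pi_{j-1}$ and lie in one block of $\pi_j$ are swapped by a transposition in $W$. This occurs for $j=1$. So $W\ne1$, and \eqref{eq:sum} gives $Z_\K=1$.

Also, $|W|=2$ exactly when $\pi_1$ has a single nontrivial block, of size two, and each later step adds one point to that block. There are $n!/2$ such chains, all with $k=n-1$. Now apply \eqref{eq:sumodd} to the sign character.
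\end{proof}

\subsection{Splitting along a normal subgroup}
We show that both $\mu$ and $\beta$ have a multiplicative property.

\begin{lem}\label{lem:subdirect}
Let $\alpha:T\to\{\pm1\}$ and $\gamma:R\to\{\pm1\}$ be homomorphisms. As $H$ runs over the subgroups of $T\times R$ that project onto both factors,
\begin{align*}
\sum_H\mu(H)&=\mu(T)\mu(R),\\
\sum_H\mu(H)\,[\alpha\gamma|_H\ne1]&=\mu(T)\mu(R)\bigl([\alpha\ne1]+[\gamma\ne1]\bigr).
\end{align*}
\end{lem}
\begin{proof}
By M\"obius inversion, it is enough to check each equation after summing it over all pairs of subgroups $T'\le T$ and $R'\le R$. By \eqref{eq:sum}, both sides of the first then become $[T\times R=1]$. By \eqref{eq:sumodd}, both sides of the second become $-1$ if $|T\times R|=2$ and $\alpha\gamma\ne1$, and $0$ otherwise.
\end{proof}

Call two partitions \emph{transverse} if each block of one meets each block of the other in exactly one point.

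\begin{lem}\label{lem:crapo}
Let $N$ be a normal subgroup of the permutation group $H$, with orbit partition $\nu$. Then
\[
\beta(H)=\sum_\rho\beta(H^\nu)\beta(H^\rho),
\]
where $\rho$ runs over the members of $\Pi(H)$ that are transverse to $\nu$.
\end{lem}
\begin{proof}
For $\rho\in\Pi(H)$, we have $\rho\vee\nu=\hat1$ if and only if $N$ is transitive on the blocks of $\rho$. This says that each block of $\rho$ meets each orbit of $N$. So the complements of $\nu$ are the transverse partitions, and they form an antichain.

Fix one, and identify the underlying set with $X\times Y$, where $X$ is the set of blocks of $\nu$ and $Y$ is the set of blocks of $\rho$. The interval $[\rho,\hat1]$ is isomorphic to $\Pi(H^\rho)$. A refinement of $\rho$ consists of a partition of $X$ for each $y\in Y$. Since $N$ is trivial on $X$ and transitive on $Y$, these partitions coincide if the refinement is $H$-invariant. Thus $[\hat0,\rho]\cong\Pi(H^\nu)$, and Crapo's formula applies.
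\end{proof}

\begin{lem}\label{lem:split}
Let $\K,\mathcal A,\mathcal B$ be classes as above. Assign to each $H\in\K$ a normal subgroup $N(H)$, compatibly with permutation isomorphisms, and let $\nu$ be its orbit partition. Assume the following.
\begin{enumerate}
\item[(a)] If $H\in\K$ and $\rho\in\Pi(H)$ is transverse to $\nu$, then $H^\nu\in\mathcal A$ and $H^\rho\in\mathcal B$.
\item[(b)] Suppose that $T\in\mathcal A$ acts on $X$, that $R\in\mathcal B$ acts on $Y$, and that $\beta(T)\beta(R)\ne0$. Then each subdirect product $H\le T\times R$, acting on $X\times Y$, lies in $\K$, and the orbits of $N(H)$ are the sets $\{x\}\times Y$.
\end{enumerate}
Then $Z_\K=Z_{\mathcal A}Z_{\mathcal B}$ and $D_\K=D_{\mathcal A}+D_{\mathcal B}$.
\end{lem}
\begin{proof}
Expand each $\beta(H)$ by Lemma~\ref{lem:crapo}. A transverse pair of partitions of $[n]$, with $d$ and $m$ blocks respectively, arises from exactly $d!\,m!$ bijections $[n]\to[d]\times[m]$. So by (a) and (b), the coefficient of $n^{-s}$ in $Z_\K$ is
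\[
\sum_{dm=n}\frac1{d!\,m!}\sum_{T,R}\beta(T)\beta(R)\sum_H\mu(H).
\]
Here $T\le S_d$ runs over $\mathcal A$, $R\le S_m$ runs over $\mathcal B$, and $H$ runs over the subdirect products of $T$ and $R$. Lemma~\ref{lem:subdirect} gives $Z_\K=Z_{\mathcal A}Z_{\mathcal B}$. It follows that $Z^\circ_\K=Z^\circ_{\mathcal A}Z^\circ_{\mathcal B}$.

The sign of $(g,g')$ on $[d]\times[m]$ is $\sgn(g)^m\sgn(g')^d$. The second part of Lemma~\ref{lem:subdirect} therefore gives
\[
Z_\K^-=Z_{\mathcal A}^-Z_{\mathcal B}^\circ+Z_{\mathcal A}^\circ Z_{\mathcal B}^- .
\]
Divide by $Z_\K^\circ$ to finish.
\end{proof}

\subsection{The Euler product}
To apply Lemma~\ref{lem:split} repeatedly, we order the chief factors. Let $A\cong L^t$ be a chief factor of $G$, with $L$ simple. Its \emph{label} is the pair
\[
\bigl(\,|G/C_G(A)|\cdot|Z(A)|,\ L\,\bigr),
\]
and $L$ is the \emph{type} of this label. The first entry is at most $|G|$. Fix a total order on the isomorphism types of simple groups, and order labels lexicographically.

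The minimal normal subgroups of a primitive group $P$ have a common label, which we call the label of $P$. Its first entry exceeds $|P/\soc P|$. So every chief factor of $P/\soc P$ has a smaller label.

Let $\F_\kappa$ be the class of groups whose chief factors all have label less than $\kappa$. It is closed under quotients and subdirect products. Hence each group $G$ has a smallest normal subgroup $G^\kappa$ with $G/G^\kappa\in\F_\kappa$, and surjective homomorphisms respect these subgroups. If $P$ is primitive, then $P^\kappa=1$ when the label of $P$ is less than $\kappa$, and $P^\kappa=\soc P$ when it equals $\kappa$.

For a set $\Lambda$ of labels, let $\K(\Lambda)$ be the class of transitive groups whose primitive quotients all have label in $\Lambda$. We abbreviate $\K(\{\kappa\})$ to $\K(\kappa)$.

\begin{lem}\label{lem:layer}
Let $\kappa$ have type $L$, and let $R\in\K(\kappa)$ satisfy $\beta(R)\ne0$. Then $R^\kappa$ is transitive and is a direct power of $L$. Every chief factor of $R$ within $R^\kappa$ has label $\kappa$. The degree of $R$ lies in $I(L)\cup\{1\}$.
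\end{lem}
\begin{proof}
If $R^\kappa$ were intransitive, then its orbit partition would lie below a coatom, and $R$ would have a primitive quotient in $\F_\kappa$. This is not so. As $R$ is a subdirect product of its primitive quotients, $R^\kappa$ is a subdirect product of their socles. The claims follow.
\end{proof}

\begin{lem}\label{lem:step}
If $\kappa$ exceeds every member of $\Lambda$, then the hypotheses of Lemma~\ref{lem:split} hold for $\K=\K(\Lambda\cup\{\kappa\})$, $\mathcal A=\K(\Lambda)$, $\mathcal B=\K(\kappa)$ and $N(H)=H^\kappa$.
\end{lem}
\begin{proof}
In (a), the primitive quotients of $H^\nu$ and of $H^\rho$ are among those of $H$. Those of $H^\nu$ lie in $\F_\kappa$. Those of $H^\rho$ do not, since $H^\kappa$ is transitive on the blocks of $\rho$. This proves (a).

In (b), the group $T$ is a subdirect product of its primitive quotients, so $T^\kappa=1$. Thus $H^\kappa$ is trivial on $X$ and projects isomorphically onto $R^\kappa$. By Lemma~\ref{lem:layer}, its orbits are the sets $\{x\}\times Y$. In particular, $H$ is transitive.

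Let $P$ be a primitive quotient of $H$. If $H^\kappa$ has trivial image in $P$, then $P$ is a primitive quotient of $T$. Otherwise, some minimal normal subgroup of $P$ is $H$-isomorphic to a chief factor of $H$ within $H^\kappa$. Then $P$ has label $\kappa$, by Lemma~\ref{lem:layer}. So $H\in\K$.
\end{proof}

For a simple group $L$, let $Z_L$ and $D_L$ be the series of $\K(\Lambda)$, where $\Lambda$ is the set of all labels of type $L$. Let $c_L(n)$ and $d_L(n)$ be the coefficients of $n^{-s}$ in $\log Z_L$ and $D_L$, respectively.

\begin{thm}\label{thm:euler}
As $L$ runs over the isomorphism types of simple groups,
\[
\prod_LZ_L=\frac1{(1-2^{-s})\,\zeta(s+1)}\qquad\text{and}\qquad\sum_LD_L=\frac12\sum_{n\ge2}(-1)^nn^{-s}.
\]
Moreover, $c_L(n)=d_L(n)=0$ unless $n\in I(L)$.
\end{thm}
\begin{proof}
Only finitely many labels occur in each degree. So Lemmas~\ref{lem:split} and \ref{lem:step} show that, for every set $\Lambda$,
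\begin{equation}\label{eq:layers}
Z_{\K(\Lambda)}=\prod_{\kappa\in\Lambda}Z_{\K(\kappa)},\qquad D_{\K(\Lambda)}=\sum_{\kappa\in\Lambda}D_{\K(\kappa)}.
\end{equation}
With Lemma~\ref{lem:layer}, this gives the last claim. It also shows that $\prod Z_L$ and $\sum D_L$ are the two series of the class $\mathcal B$ of all transitive groups.

Now apply Lemma~\ref{lem:split} to the class of all permutation groups, with $N(H)=H$, with this $\mathcal B$, and with $\mathcal A$ the class of trivial groups. The trivial group of degree $d$ has $\beta=(-1)^{d-1}(d-1)!$. Hence $D_{\mathcal A}=0$ and
\[
Z_{\mathcal A}=\sum_{d\ge1}(-1)^{d-1}d^{-1-s}=(1-2^{-s})\,\zeta(s+1).
\]
Lemma~\ref{lem:total} completes the proof.
\end{proof}

For most $n$, only almost simple groups contribute to $c_L(n)$ and $d_L(n)$.

\begin{lem}\label{lem:first}
Let $L$ be nonabelian simple. Suppose that $n>1$, that $n\ne|L|$, and that $n$ is not a product of two members of $I(L)$. Then
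\[
c_L(n)=\sum_H\frac{\mu(H)\beta(H)}{|N_{S_n}(H)|},
\]
where $H$ runs over the conjugacy classes of almost simple subgroups of $S_n$ whose socle is transitive and isomorphic to $L$. Restricting the sum to odd $H$ gives $d_L(n)$.
\end{lem}
\begin{proof}
By \eqref{eq:layers} and the hypothesis on $n$, the formulas hold if $H$ runs over the classes of groups of degree $n$ that lie in some $\K(\kappa)$ of type $L$. Each almost simple group in the statement is such a group.

Conversely, let $H\in\K(\kappa)$ have degree $n$ and $\beta(H)\ne0$. Write $N=H^\kappa=L_1\times\dots\times L_t$ with each $L_i\cong L$, and let $U=N_\omega$. Then
\[
n=|L_i:U\cap L_i|\cdot|N:UL_i|.
\]
The first factor exceeds $1$, so the second equals $1$. Thus each $L_i$ is transitive. Commuting transitive groups are regular, so $t\geq2$ would give $n=|L|$. Hence $N\cong L$. Each primitive quotient of $H$ has the image of $N$ as its socle, so $C_H(N)$ has trivial image in all of them. Therefore $C_H(N)=1$.
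\end{proof}

For $n\ge7$, Lemma~\ref{lem:first} gives
\begin{equation}\label{eq:natural}
c_{A_n}(n)=-\frac{\mu(A_n)+\mu(S_n)}{n!},\qquad d_{A_n}(n)=-\frac{\mu(S_n)}{n!}.
\end{equation}

\begin{cor}\label{cor:all}
For every $n\ge7$,
\[
\frac{\mu(S_n)}{n!}=\frac{(-1)^{n-1}}2+\sum_{L\not\cong A_n,\ n\in I(L)}d_L(n).
\]
\end{cor}

\subsection{Ordinary degrees}

\begin{defn}\label{def:ord}
An integer $n\ge7$ is \emph{ordinary} if it is not of the form $p^a$ with $p$ prime and $a\ge2$, and if each nonabelian simple group $L$ with $n\in I(L)$ is isomorphic to one of the following:
\begin{enumerate}
\item $A_n$, or
\item $PSL_2(p)$, for a prime $p\ge5$ such that $p\nmid n$ and $(p+1)^2\nmid n$.
\end{enumerate}
Let $\mathcal E$ be the set of positive integers that are not ordinary.
\end{defn}

We prove the next four lemmas in Sections~\ref{sec:small} and \ref{sec:count}.

\begin{lem}\label{lem:cyc}
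If $p\ge5$ is prime, then $c_{C_p}(p)=-1/p$ and $d_{C_p}(p)=0$.
\end{lem}

\begin{lem}\label{lem:psl}
Let $p\ge5$ be prime, with $p\nmid n$ and $(p+1)^2\nmid n$. Put $L=PSL_2(p)$ and $G=PGL_2(p)$. Then $c_L(n)=d_L(n)=0$ unless $n=p+1$, in which case
\[
c_L(n)=-\frac{\mu(L)+\mu(G)}{|G|},\qquad d_L(n)=-\frac{\mu(G)}{|G|}.
\]
\end{lem}

\begin{lem}\label{lem:pgl}
If $p\ge7$ is prime and $G=PGL_2(p)$, then
\[
\mu(G)=\tfrac12|G|\cdot[p\equiv\pm3\bmod8].
\]
\end{lem}

\begin{lem}\label{lem:sparse}
The set $\mathcal E$ has at most $x^{1/2+o(1)}$ members up to $x$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given these lemmas]
Let $n$ be ordinary. The formula for $\mu(S_n)$ follows from Corollary~\ref{cor:all} and Lemmas~\ref{lem:cyc}--\ref{lem:pgl}.

By Theorem~\ref{thm:euler}, the sum $\sum_Lc_L(n)$ is $-1/n$ if $n$ is prime, and $0$ otherwise. So Lemma~\ref{lem:cyc} shows that the sum over nonabelian $L$ vanishes. If $n-1$ is not prime, then \eqref{eq:natural} gives $\mu(A_n)=-\mu(S_n)$. If $n-1=p$ is prime, put $u=\mu(PGL_2(p))/|PGL_2(p)|$. Then $\mu(S_n)/n!=-\frac12-u$, and
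\[
\frac{\mu(A_n)+\mu(S_n)}{n!}=-u-\frac{h(p)}2 .
\]
The formula for $\mu(A_n)$ follows. Lemma~\ref{lem:sparse} bounds the exceptional set.
\end{proof}

\section{Cyclic groups and $PSL_2(p)$}\label{sec:small}

Let $B=AGL_1(p)$, with $p\ge5$. A nontrivial subgroup of $B$ of order prime to $p$ lies in exactly one of the $p$ point stabilizers. These stabilizers have order $p-1>2$. Applying \eqref{eq:sum} and \eqref{eq:sumodd} to $B$ and to the stabilizers, we obtain
\begin{equation}\label{eq:borel}
\sum_{C_p\le H\le B}\mu(H)=p-1,\qquad\sum_{C_p\le H\le B}\mu(H)\,[\alpha|_H\ne1]=0
\end{equation}
for every homomorphism $\alpha:B\to\{\pm1\}$.

\begin{proof}[Proof of Lemma~\ref{lem:cyc}]
The groups that contribute are the transitive subgroups of the $p!/|B|$ conjugates of $B$ in $S_p$. Each lies in just one conjugate and has $\beta=-1$. Now use \eqref{eq:borel}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:psl}]
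By Dickson's list, a subgroup of $G$ that contains a Sylow $p$-subgroup $U$ either contains $L$ or normalizes $U$. So each proper subgroup of $L$ with index prime to $p$ has index divisible by $p+1$. Therefore Lemma~\ref{lem:first} applies, with $H\cong L$ or $H\cong G$.

As $p\nmid n$, the stabilizer $H_\omega$ contains some such $U$. As $L$ is transitive, the only maximal overgroup of $H_\omega$ is $N_H(U)$. Thus $\beta(H)\neq0$ forces $H_\omega=N_H(U)$, and the action is the one on the projective line. In that action, $L$ and $G$ both have $\beta=-1$ and normalizer $G$. Only $G$ is odd.
\end{proof}

The M\"obius function of $PGL_2(q)$ was found by Downs \cite{Do}. We give a short proof of the one value that we need.

\begin{proof}[Proof of Lemma~\ref{lem:pgl}]
Call a subgroup \emph{outer} if it is not contained in $PSL_2(p)$. By \eqref{eq:sumodd}, the sum of $\mu$ over the outer subgroups of $G$ is zero. The same holds within any subgroup of order greater than $2$. By Dickson's list, the proper outer subgroups are of three kinds.

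First, each one of order divisible by $p$ lies in a unique Borel subgroup. These contribute $0$, by \eqref{eq:borel}.

Second, $G$ has $|G|/24$ subgroups isomorphic to $S_4$, and they are outer exactly when $p\equiv\pm3\pmod8$. In that case they contribute $-|G|/2$, since $\mu(S_4)=-12$.

The rest are cyclic or dihedral, of order prime to $p$. The centralizers of involutions in $G$ are dihedral of order $2(p\pm1)$. A subgroup of this third kind with an element of order greater than $2$ lies in exactly one of them. Subtracting the zero sum for each centralizer, we see that the third kind contributes
\[
\sum_E\mu(E)\,(1-f(E)).
\]
Here $E$ runs over the outer subgroups isomorphic to $C_2$ or $C_2^2$, and $f(E)$ is the number of involutions that centralize $E$.

The outer involutions form one class. Let $2v$ be the order of their centralizers. Each has $f=v+1$, so together they contribute $(|G|/2v)\cdot v=|G|/2$. Each lies in $v/2$ four-groups, and each outer four-group contains two of them. So there are $|G|/8$ outer four-groups. These have $\mu=2$ and $f=3$, and contribute $-|G|/2$. Hence the third kind contributes $0$ in total, and the lemma follows.
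\end{proof}

\section{Counting degrees}\label{sec:count}

Here we use the Classification to prove Lemma~\ref{lem:sparse}. Let $\pi$ be a set of at most $w$ primes, and fix $0<\sigma<1$. By Rankin's method, the number of integers up to $y$ with all prime factors in $\pi$ is at most
\begin{equation}\label{eq:rankin}
y^\sigma\prod_{p\in\pi}(1-p^{-\sigma})^{-1}\le y^\sigma\exp\bigl(O_\sigma(w^{1-\sigma})\bigr).
\end{equation}

Let $\mathcal S(x)$ be the set of nonabelian simple groups with a proper subgroup of index at most $x$. For $L\in\mathcal S(x)$, let $\pi(L)$ be the set of primes that divide some such index.

\begin{lem}\label{lem:primes}
There is a partition $\mathcal S(x)=\mathcal S_1\cup\mathcal S_2$ with the following properties, uniformly in $L$.
\begin{enumerate}
\item $|\mathcal S_1|=x^{o(1)}$, and $|\pi(L)|=O(\log^2x)$ for $L\in\mathcal S_1$.
\item $|I(L)\cap[1,x]|\le x^{o(1)}$ for $L\in\mathcal S_2$.
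\end{enumerate}
\end{lem}
\begin{proof}
For a group of Lie type that is not an exception in Lemma~\ref{lem:lie}(1), we have $q^r\le x$. Hence $|\pi(L)|\le\log_2|L|\le4r\log_2x$.

Put into $\mathcal S_1$ the sporadic groups, those finitely many exceptions, the groups $A_a$ with $a\le4(\log_2x)^2$, and the groups of Lie type with $r>\log\log x$. Then (1) holds. The remaining groups of Lie type have $|\pi(L)|=O(\log x\log\log x)$.

For a remaining group $A_a$, take $j\le a/2$ maximal with $\binom aj\le x$. Then $j\le\log_2x\le\sqrt a$. So $a^{j/2}\le(a/j)^j\le x$. By Lemma~\ref{lem:alt}, each index up to $x$ divides $(a)_j$, which is at most $x^2$. Thus $|\pi(L)|\le2\log_2x$. Now (2) follows from \eqref{eq:rankin}, with $\sigma$ arbitrarily small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
There are $O(\sqrt x)$ higher prime powers up to $x$. We claim that only $O(\sqrt x)$ groups $L$ can violate the other condition of Definition~\ref{def:ord} for some $n\le x$.

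If $L=A_a$ with $10\le a<n$, then $n\ge\binom a2$ by Lemma~\ref{lem:alt}. Suppose that $L=PSL_2(p)$ with $p\ge59$ prime. Subgroups of order prime to $p$ have order at most $p+1$. So $n\ge\binom p2$ if $p\mid n$, and the same is clear if $(p+1)^2\mid n$. For all but finitely many of the other groups of Lie type, $q^r\le x$, and either $r\ge2$ or $q$ is not prime. The claim follows.

Those of these groups that lie in $\mathcal S_2$ account for at most $x^{1/2+o(1)}$ integers. So do the groups in $\mathcal S_1$, by \eqref{eq:rankin} with $\sigma$ slightly greater than $1/2$.
\end{proof}

\section{Young subgroups and the proof of Theorem~\ref{thm:young}}\label{sec:young}

Fix $\ell\ge1$, and put
\[
k=2+4+\dots+2^\ell,\qquad c=2!\,4!\cdots(2^\ell)!,\qquad F(X)=(X)_k/c .
\]
We consider $n=F(m)$ with $m\equiv-1\pmod{2^{\ell+1}}$. This is the index in $S_m$ of the Young subgroup with parts $2,4,\dots,2^\ell,m-k$. No two parts share a binary digit, so $n$ is odd. We compute $d_{A_m}(n)$, and then choose $m$ so that no other group contributes to Corollary~\ref{cor:all}.

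\subsection{The contribution of $A_m$}

\begin{lem}\label{lem:young}
For all large $m$ in this residue class,
\[
d_{A_m}(n)=(-1)^\ell\,\ell!\;\mu(S_m)/m!.
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:alt}, each member of $I(A_m)$ up to $n$ is the value at $m$ of a product of polynomials $(X)_i/c'$. These products come from a finite list that does not depend on $m$. For large $m$, such a value equals $F(m)$ only if the product is $F$. As $F$ has a simple root at $0$, there is then just one factor. So Lemma~\ref{lem:first} applies. The only odd group to consider is $S_m$, acting on the cosets of some $K\not\le A_m$ of index $n$.

If $\beta\ne0$, then $K$ is an intersection of maximal subgroups. These are set stabilizers, by Lemma~\ref{lem:alt}. So $K$ is a Young subgroup with one large part. Its other parts have sum $k$, and their factorials have product $c$. As $k!/c$ is odd, no two of these parts share a binary digit. So each is a sum of some of $2,4,\dots,2^\ell$. Merging two parts increases the product of factorials. Hence the parts are exactly $2,4,\dots,2^\ell$.

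In an overgroup of $K$, the transpositions generate a normal Young subgroup. Its parts are unions of parts of $K$, so they have distinct sizes. Thus the overgroup is itself that Young subgroup. The overgroups of $K$ therefore form the lattice of partitions of an $(\ell+1)$-set, and $\beta=(-1)^\ell\ell!$. It also follows that $K$ is self-normalizing. So the image of $S_m$ is self-normalizing in $S_n$.

Finally, a transposition acts as a product of $ne/(m(m-1))$ disjoint transpositions, where $e$ is the sum of the pairwise products of the $\ell+1$ parts. Both $e$ and $m(m-1)$ are congruent to $2$ modulo $4$. So the action is odd.
\end{proof}

\subsection{Groups of Lie type}
Shareshian and Woodroofe \cite[Section 6]{SW} use Tits's lemma to rule out subgroups of odd index that contain a Sylow subgroup for the defining characteristic. We use it in a similar way.

\begin{lem}\label{lem:parab}
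Let $L$ be of Lie type in characteristic $p$. If $p\nmid n$ and $d_L(n)\ne0$, then $n$ is a product of indices of parabolic subgroups of $L$.
\end{lem}
\begin{proof}
By \eqref{eq:layers}, $n$ is a product of degrees of groups $H\in\K(\kappa)$, with $\kappa$ of type $L$ and $\beta(H)\ne0$. Fix such an $H$. By Lemma~\ref{lem:layer}, $N=H^\kappa$ is transitive and isomorphic to some $L^t$. The stabilizer $N_\omega$ contains a Sylow $p$-subgroup $U$ of $N$. It suffices to show that $N_\omega$ is parabolic.

Let $J$ be a maximal subgroup of $H$ containing $H_\omega$. Then $U\le J\cap N<N$. Since $U$ meets every factor nontrivially, $J\cap N$ fails to project onto some factor. By Lemma~\ref{lem:lie}(2), it lies in a proper parabolic subgroup of $N$.

Let $P$ be the intersection of all parabolic subgroups of $N$ that contain $J\cap N$. Then $N_N(U)\le P<N$, so $P$ is not normal in $N$. As $J$ is maximal and normalizes $P$, we have $J=N_H(P)\geq N_N(U)$. Since $H_\omega$ is an intersection of such subgroups $J$, it contains $N_N(U)$.
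\end{proof}

\subsection{Other alternating groups}

\begin{lem}\label{lem:poly}
Let $g$ be a product of polynomials $(Y)_i/c'$, with $i\ge1$ and $c'>0$. Suppose that $F=g\circ\varphi$ for a polynomial $\varphi$ with rational coefficients. Then either $g$ is linear, or $\varphi$ is $X$ or $k-1-X$.
\end{lem}
\begin{proof}
The roots of $F$ are simple, so $g$ has a single factor $(Y)_i/c'$. Assume that $i\ge2$. Then $g$ has a critical point $y_0$. The roots of $\varphi-y_0$ are critical points of $F$ with a common critical value. They are distinct, since $F'$ has simple roots.

We have $|F(x+1)/F(x)|=(x+1)/(k-1-x)$ for nonintegral $x$ between $0$ and $k-1$. So the maxima of $|F|$ between consecutive roots strictly decrease toward the middle from both ends. Each critical value thus occurs at most twice, and $\deg\varphi\le2$.

Now $\varphi$ maps $\{0,\dots,k-1\}$ onto $\{0,\dots,i-1\}$. If $\varphi$ is linear, then we are done. If $\varphi$ is quadratic, then it takes each of these values twice, so it is symmetric about $(k-1)/2$. The $i$ numbers $(\frac12)^2,(\frac32)^2,\dots$ must then be in arithmetic progression. This forces $i=2$ and $k=4$, whereas $k\equiv2\pmod4$.
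\end{proof}

\subsection{Choosing $m$}

\begin{proof}[Proof of Theorem~\ref{thm:young}]
Let $E\geq2$ bound the integers $e$ in Lemma~\ref{lem:lie}(3) for ranks $r\le2k$. By Dirichlet's theorem, there is a prime $t>\max(k,E)$ with $t\equiv-1\pmod{E!}$. Put $Q=2^{\ell+1}t$.

For large $M$, consider the $M/Q+O(1)$ integers $m\le M$ that are divisible by $t$ and congruent to $-1$ modulo $2^{\ell+1}$. For these, $n=F(m)$ is odd and divisible by $t$. Put $x=M^k$ and $y=M^{2k/(2k+1)}$. We discard some values of $m$, in four steps.

\smallskip\noindent
(i) Discard $m$ if $m\le y$ or $m\in\mathcal E$. This removes $o(M)$ values.

\smallskip\noindent
(ii) Discard $m$ if $n$ has a prime factor greater than $y$. Such a prime divides one of $m,\dots,m-k+1$. By Mertens's theorem, the number removed is at most
\[
k\sum_{y<p\le M}\Bigl(\frac M{Qp}+1\Bigr)\le\Bigl(\frac12+o(1)\Bigr)\frac MQ .
\]

\noindent
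(iii) Discard $m$ if $n\in I(L)$, where $L$ lies in the set $\mathcal S_1$ of Lemma~\ref{lem:primes}, or is alternating of degree at most $y$, or is of Lie type in characteristic at most $y$. If $L\in\mathcal S_1$, then each prime factor of $m$ lies in $\pi(L)$ or divides $c$. By \eqref{eq:rankin}, these groups remove at most $M^{1/2+o(1)}$ values in total. The other groups number $O(y\log^2x)$, and each removes at most $M^{o(1)}$ values. So this step removes $o(M)$ values.

\smallskip\noindent
(iv) Discard $m$ if $n\in I(A_a)$ for some $a>y$ other than $m$ and $n$. In this case $n<a^{2k}$. By Lemma~\ref{lem:alt}, we have $F(m)=g(a)$, where $g$ is as in Lemma~\ref{lem:poly} and belongs to a finite list that depends only on $k$. If $g$ is linear, then $a=n$. Otherwise, factor $g(Y)-F(X)$ over $\mathbb Q$. By Lemma~\ref{lem:poly}, a factor of degree one in $Y$ gives $a=m$ or $a<0$. An irreducible factor of higher degree in $Y$ has a rational root for only $O(\sqrt M)$ of the specializations $X=m\le M$, by the quantitative form of Hilbert's irreducibility theorem \cite[Section 9.7]{Ser}. So this step also removes $o(M)$ values.

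\smallskip
At least $M/(3Q)$ values of $m$ remain. Take one, and suppose that $d_L(n)\ne0$. The coprime integers $m$ and $m-1$ both exceed $c$, so $n$ is not a prime power. Thus $L$ is nonabelian. By (iii) and (iv), $L$ is $A_m$, or $A_n$, or a group of Lie type in characteristic $p>y$.

In the last case, $q^r\le x$ gives $r\le2k$, and (ii) gives $p\nmid n$. By Lemmas~\ref{lem:parab} and \ref{lem:lie}(3), $n$ is a product of numbers $\Phi_e(q)$ with $2\le e\le E$. One of them is divisible by $t$. Since $t>e$, the order of $q$ modulo $t$ is $e$, and so $e$ divides $t-1$. But $e$ also divides $t+1$. Hence $e=2$, and the even number $q+1$ divides the odd number $n$. This is a contradiction.

So $A_m$ is the only group that contributes to the sum in Corollary~\ref{cor:all}. As $m$ is odd and ordinary, Theorem~\ref{thm:main} gives $\mu(S_m)=m!/2$. Lemma~\ref{lem:young} now yields
\[
\frac{\mu(S_n)}{n!}=\frac12+\frac{(-1)^\ell\,\ell!}2 .
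\]
When $\ell=1$, we have found at least $M/(3Q)$ integers $n=\binom m2\le M^2$ with $\mu(S_n)=0$.
\end{proof}

\end{document}
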